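\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tel}{\mathcal{T}_{\varepsilon,\lambda}}
\newcommand{\Tc}{\mathcal{T}_c}

\title{A short proof of the noncompact Schauder fixed point theorem\\
in random normed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Wang, Xu, Yuan and Chen showed that a $\sigma$--stable continuous
selfmapping of a random sequentially compact $L^0$--convex set in a random
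normed module has a fixed point. We deduce their theorem, in full generality,
directly from the classical Sperner lemma. Applied at each sample point to a
countable invariant set, this lemma produces a single sequence, and a random
cluster point of that sequence is a fixed point. The proof needs no random
Brouwer or KKM theorem, no theory of random total boundedness or stable
compactness, and no measurable selection theorem.
\end{abstract}

\section*{Introduction and main results}

Brouwer's theorem gives a fixed point for every continuous selfmapping of a
nonempty compact convex set in $\R^d$, and Schauder \cite{Sch} extended it to
normed spaces. Both theorems have probabilistic counterparts. The older ones
concern random operators on a fixed compact set \cite{Bhar}. The more recent
ones \cite{DKKS,GWXYC} concern mappings on subsets of modules over the algebra
$L^0$ of random variables, and these subsets are seldom compact.

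The Schauder theorem for random normed modules is due to Guo, Wang, Xu, Yuan and
Chen \cite{GWXYC} and is stated below as Theorem \ref{main}. Their proof, like
the recent approach through a random Knaster--Kuratowski--Mazurkiewicz (briefly,
KKM) principle \cite{GMT}, rests on two substantial preliminaries: a random
Brouwer theorem, and a description of random sequential compactness by covering
or intersection properties. The purpose of this paper is to give a proof that
needs neither. The only theorem it quotes is Sperner's lemma for an ordinary
simplex.

Section \ref{s1} contains the definitions, the statement of the theorem and a
discussion of earlier work. Section \ref{s2} turns the two hypotheses of the
theorem into statements about lower limits. Section \ref{s3} proves one
combinatorial lemma and then the theorem. Section \ref{s4} closes with some
remarks.

\section{Prerequisites. Earlier proofs}\label{s1}

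\subsection{Random normed modules, their topologies and $\sigma$--stability}

Fix a probability space $(\Omega,\F,P)$. Let $\N=\{1,2,\dots\}$, let $\K$ be
$\R$ or $\mathbb{C}$, and let $L^0(\F,\K)$ be the algebra of $\K$--valued random
variables modulo almost sure (a.s.) equality. We write $L^0_+(\F)$ for its
nonnegative elements and $\tilde I_A$ for the class of the indicator of
$A\in\F$. Relations between random variables are understood a.s.\ unless a point
$\omega$ is specified. Infima and lower limits of sequences are taken pointwise.

\begin{definition}[see \cite{Guo}]
A \emph{random normed module} (briefly, an $RN$ module) is an
$L^0(\F,\K)$--module $E$ with a mapping $\|\cdot\|:E\to L^0_+(\F)$ such that,
for all $x,y\in E$ and $\xi\in L^0(\F,\K)$,
\[
\|\xi x\|=|\xi|\,\|x\|,\qquad \|x+y\|\le\|x\|+\|y\|,\qquad
\|x\|=0\ \Rightarrow\ x=0 .
\]
A nonempty set $G\subset E$ is \emph{$L^0$--convex} if $\xi x+(1-\xi)y\in G$
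whenever $x,y\in G$, $\xi\in L^0_+(\F)$ and $\xi\le1$.
\end{definition}

An $RN$ module carries two standard topologies. In the metrizable
$(\varepsilon,\lambda)$--topology $\Tel$, we have $x_n\to x$ iff $\|x_n-x\|\to0$
in probability. In the locally $L^0$--convex topology $\Tc$ of \cite{FKV}, a
neighborhood base at $x$ consists of the sets
$\{y:\|y-x\|<\delta\text{ a.s.}\}$, where $\delta$ is a strictly positive random
variable.

A \emph{random index} is a measurable mapping $\nu:\Omega\to\N$. It carries the
same information as the countable partition of $\Omega$ into the events
$(\nu=n)$.

\begin{definition}[\cite{Guo,GWXYC}]
A nonempty set $G\subset E$ is \emph{$\sigma$--stable} if for every sequence
$\{x_n\}$ in $G$ and every random index $\nu$ there is an element $x_\nu\in G$
with $\tilde I_{(\nu=n)}x_\nu=\tilde I_{(\nu=n)}x_n$ for all $n$. This element
is unique and is also written $\sum_n\tilde I_{(\nu=n)}x_n$. A mapping
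$T:G\to G$ is \emph{$\sigma$--stable} if $G$ is $\sigma$--stable and
$T(x_\nu)=\sum_n\tilde I_{(\nu=n)}T(x_n)$ for all such $\{x_n\}$ and $\nu$.
\end{definition}

We abbreviate $T(x)$ to $Tx$. Since $\tilde I_A\|z\|=\|\tilde I_Az\|$, the
definition gives
\begin{equation}\label{local}
\|x_\nu-x_n\|=0\quad\text{and}\quad\|Tx_\nu-Tx_n\|=0
\qquad\text{a.s.\ on }(\nu=n).
\end{equation}
Thus on the event $(\nu=n)$ we may replace $x_\nu$ by $x_n$, and $Tx_\nu$ by
$Tx_n$, in any distance.

For a nonempty subset $D$ of a $\sigma$--stable set $G$, let $\sigma(D)$ be the
set of all $x_\nu$ with $\{x_n\}$ in $D$. Refining partitions shows that
$\sigma(D)$ is $\sigma$--stable. If $T$ is $\sigma$--stable and $T(D)\subset D$,
then clearly $T(\sigma(D))\subset\sigma(D)$.

\subsection{The fixed point theorem for random sequentially compact
$L^0$--convex sets}

\begin{definition}[\cite{GWXYC}]
A \emph{random subsequence} of a sequence $\{x_n\}$ in a $\sigma$--stable set is
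a sequence $\{x_{n_k}\}$, where $n_1<n_2<\cdots$ are random indices.
\begin{enumerate}[(1)]
\item A nonempty subset $G$ of a $\sigma$--stable set is \emph{random
sequentially compact} if every sequence in $G$ has a random subsequence that
converges in $\Tel$ to a point of $G$.
\item A selfmapping $T$ of a $\sigma$--stable set $G$ is \emph{random
sequentially continuous} if, whenever $x_n\to x$ in $(G,\Tel)$, some random
subsequence satisfies $Tx_{n_k}\to Tx$ in $\Tel$.
\end{enumerate}
\end{definition}

The following is Theorem 1.12 of \cite{GWXYC}. We use the numbering of the
preprint throughout; in the journal version it is Theorem 2.12.

\begin{theorem}\label{main}
Let $G$ be a random sequentially compact $L^0$--convex subset of an $RN$ module
$E$, and let $T:G\to G$ be $\sigma$--stable. If $T$ is random sequentially
continuous, or $\Tc$--continuous, then $T$ has a fixed point.
\end{theorem}

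A $\Tel$--continuous $T$ is random sequentially continuous (take $n_k=k$), so it
is covered too. The two continuity assumptions in the theorem are equivalent by
\cite[Lemma 3.3]{GWXYC}. We treat both directly and do not use that lemma.

The random Brouwer theorem, an ingredient of the proofs in \cite{GWXYC,GMT}, now
becomes a consequence.

\begin{corollary}[\cite{GWXYC,TMGC}]\label{brouwer}
Let $G\subset L^0(\F,\R^d)$ be $L^0$--convex, closed under convergence in
probability, and bounded in norm by a random variable. Then every
$\sigma$--stable random sequentially continuous $T:G\to G$ has a fixed point.
\end{corollary}

Indeed, by \cite[Lemma 2]{KS} every sequence of random vectors with
$\sup_n|x_n|<\infty$ a.s.\ has an a.s.\ convergent random subsequence. As $G$ is
$\sigma$--stable and closed, it is therefore random sequentially compact.

\subsection{Earlier proofs and the origin of the present one}

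The proof in \cite{GWXYC} randomizes Schauder's argument. A random Hausdorff
theorem shows that $G$ is random totally bounded. The mapping $T$ is then split
along a countable partition of $\Omega$, and each piece is composed with a random
Schauder projection into a finitely generated module. A structure theorem for
such modules reduces the problem to Corollary \ref{brouwer}. That corollary goes
back, for a.s.\ sequentially continuous mappings, to Drapeau, Karliczek, Kupper
and Streckfu\ss{} \cite{DKKS}, who introduced random labelings of
$L^0$--simplexes. Tu, Mu, Guo and Chen \cite{TMGC} gave a complete proof of the
general case through a theory of $L^0$--simplicial subdivisions and a random
Sperner lemma.

Guo, Mu and Tu \cite{GMT} have recently derived a random KKM principle from the
random Brouwer theorem, and from it, by Ky Fan's method, a random Tychonoff
theorem for stably compact sets in random locally convex modules. This result is
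more general than Theorem \ref{main}. To recover Theorem \ref{main} from it, one
also needs the equivalence of stable compactness and random sequential
compactness; see \cite[Section 5]{GWXYC} and \cite{GMPTY}. Two other approaches
should be mentioned. Avil\'es and Zapata \cite{AZ} appeal to the transfer
principle of Boolean valued set theory, in an argument disputed in
\cite[Section 5]{GWXYC}. Ponosov \cite[Lemma B.4]{Pon} treats a finite
dimensional case by a Carath\'eodory representation of the mapping and a
measurable selection theorem.

Our proof borrows the following ideas. Looking for a point $x$ with
\begin{equation}\label{fan}
\|x-Tx\|\le\|a-Tx\|
\end{equation}
for all $a\in G$ is Ky Fan's approach to fixed points and best approximation
\cite{Fan61,Fan69}. The labeling in Lemma \ref{finite} is the one used in the
proof of the KKM lemma \cite{KKM}. Applying the classical Sperner lemma on parts
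of $\Omega$ and pasting the results together is how the random Sperner lemma is
obtained in \cite{TMGC}. Choosing the first suitable index at each $\omega$ is a
standard device, used for instance in \cite{KS}, and so is the passage to a
countable invariant set. The closest earlier works are thus \cite{TMGC} and
\cite{GMT}.

The simplification comes from the way these ideas are combined. We require
\eqref{fan} only for $a$ in a countable invariant set, so that sequential
compactness can be used as it stands. Moreover, we do not solve any finite
dimensional problem exactly. For $n$ values of $a$ we only find $n$ nearby
points, each satisfying one of the inequalities, and this needs no continuity.
The one result we quote is the following.

\begin{proposition}[Sperner's lemma \cite{Spe}]\label{sperner}
Let $\Delta=\{q\in\R^n:q_i\ge0,\ \sum_iq_i=1\}$ be triangulated. Suppose that
each vertex $q$ of the triangulation has a label $\ell(q)\in\{1,\dots,n\}$ with
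$q_{\ell(q)}>0$. Then some simplex of the triangulation has vertices
$q^1,\dots,q^n$ with $\ell(q^j)=j$ for every $j$.
\end{proposition}

We apply it to the iterated barycentric subdivisions of $\Delta$. Their vertices
have rational coordinates, and their mesh tends to $0$.

\section{Random subsequences and lower limits}\label{s2}

Compactness and continuity will be used only through the next lemma.

\begin{lemma}\label{lower}
Let $\{x_n\}$ be a sequence in a subset $G$ of an $RN$ module.
\begin{enumerate}[$(1)$]
\item If $G$ is random sequentially compact, then $\liminf_n\|x_n-x\|=0$ for
some $x\in G$.
\item Let $T:G\to G$ be $\sigma$--stable, and either random sequentially
continuous or $\Tc$--continuous. If $x\in G$ and $\|x_n-x\|\le1/n$ for all $n$,
then $\liminf_n\|Tx_n-Tx\|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $x_{n_k}\to x\in G$ in $\Tel$. Since $n_k\ge k$, \eqref{local} gives
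\[
\inf_{n\ge k}\|x_n-x\|\le\|x_{n_k}-x\| .
\]
As $k\to\infty$, the left side increases to $\liminf_n\|x_n-x\|$, while the
right side tends to $0$ in probability.

(2). There are random indices $n_k\ge k$ with $\|Tx_{n_k}-Tx\|\to0$ in
probability. For random sequentially continuous $T$ this holds by definition.
For $\Tc$--continuous $T$, choose a random variable $\delta_k>0$ such that
$\|Ty-Tx\|<1/k$ whenever $y\in G$ and $\|y-x\|<\delta_k$, and take
$n_k=k+\lceil1/\delta_k\rceil$. By \eqref{local},
$\inf_{n\ge k}\|Tx_n-Tx\|\le\|Tx_{n_k}-Tx\|$, and we conclude as in (1).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Call a set \emph{$\mathbb{Q}$--convex} if it contains every convex combination
of its elements with constant rational coefficients.

\begin{lemma}\label{finite}
Let $T:G\to G$ be $\sigma$--stable, let $D\subset G$ be $\mathbb{Q}$--convex,
and let $a_1,\dots,a_n\in D$. Then there are $x_1,\dots,x_n\in\sigma(D)$ such
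that
\begin{equation}\label{goal}
\|x_j-x_1\|\le\frac1n\quad\text{and}\quad\|x_j-Tx_j\|\le\|a_j-Tx_j\|
\qquad(j=1,\dots,n).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\Delta\cap\mathbb{Q}^n$, and put $u(q)=\sum_iq_ia_i\in D$ for $q\in Q$.
For $q,r\in Q$ the triangle inequality gives
\begin{align}
\|u(q)-Tu(q)\|&\le\sum_iq_i\,\|a_i-Tu(q)\|,\label{mean}\\
\|u(q)-u(r)\|&\le\sum_i|q_i-r_i|\,\|a_i\|.\label{lip}
\end{align}
Fix representatives of the countably many norms appearing here, and a null set
$N\in\F$ outside which all these inequalities hold.

Let $\omega\notin N$. By \eqref{mean}, each $q\in Q$ can be given a label
$\ell(q)$ such that
\[
q_{\ell(q)}>0\quad\text{and}\quad
\|u(q)-Tu(q)\|(\omega)\le\|a_{\ell(q)}-Tu(q)\|(\omega).
\]
By \eqref{lip}, some iterated barycentric subdivision of $\Delta$ is so fine
that $\|u(q)-u(r)\|(\omega)\le1/n$ whenever $q$ and $r$ are vertices of the same
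simplex. Proposition \ref{sperner} then gives $(q^1,\dots,q^n)\in Q^n$ such that
the points $x_j=u(q^j)$ satisfy \eqref{goal} at $\omega$.

Now enumerate $Q^n$ as $(q^{m,1},\dots,q^{m,n})$, $m\in\N$. Let $B_m$ be the set
of all $\omega$ at which the points $x_j=u(q^{m,j})$ satisfy \eqref{goal}. Each
$B_m$ is measurable, being defined by finitely many inequalities between the
fixed representatives, and we have just shown that these sets cover
$\Omega\setminus N$. Let $\nu(\omega)$ be the least $m$ with $\omega\in B_m$ if
$\omega\notin N$, and let $\nu=1$ on $N$. By \eqref{local}, the points
$x_j=\sum_m\tilde I_{(\nu=m)}u(q^{m,j})\in\sigma(D)$ satisfy \eqref{goal} a.s.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $D_1$ consist of one point of $G$, and let $D_{m+1}$ be the set of rational
convex combinations of points of $D_m\cup T(D_m)$. Then $D=\bigcup_mD_m$ is a
countable $\mathbb{Q}$--convex subset of $G$ with $T(D)\subset D$. Write
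$D=\{a_1,a_2,\dots\}$, allowing repetitions.

For each $n$, let $x_{n,1},\dots,x_{n,n}\in\sigma(D)$ be the points given by
Lemma \ref{finite} for $a_1,\dots,a_n$. By Lemma \ref{lower}(1) there is
$x\in G$ with $\liminf_n\|x_{n,1}-x\|=0$. We show that $Tx=x$.

Fix $j\in\N$. Since $\|x_{n,j}-x_{n,1}\|\le1/n$ for $n\ge j$, we also have
$\liminf_n\|x_{n,j}-x\|=0$. For $k\in\N$ let $\nu_k(\omega)$ be the least
$n\ge j$ with $\|x_{n,j}-x\|(\omega)\le1/k$, and let $\nu_k=j$ on the null set
where there is no such $n$. By \eqref{local} and \eqref{goal}, the points
$y_k=x_{\nu_k,j}\in\sigma(D)$ satisfy
\[
\|y_k-x\|\le\frac1k\quad\text{and}\quad\|y_k-Ty_k\|\le\|a_j-Ty_k\| .
\]
Put $\eta_k=\|Ty_k-Tx\|$. The triangle inequality gives
\[
\|x-Tx\|\le\frac1k+\|y_k-Ty_k\|+\eta_k\le\frac1k+\|a_j-Tx\|+2\eta_k .
\]
Also $Ty_k\in\sigma(D)$, that is, $Ty_k=a_\mu$ for some random index $\mu$.
Hence
\[
\inf_i\|a_i-Tx\|\le\|a_\mu-Tx\|=\eta_k .
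\]
By Lemma \ref{lower}(2), $\liminf_k\eta_k=0$. The last two displays therefore
yield
\[
\|x-Tx\|\le\|a_j-Tx\|\quad\text{and}\quad\inf_i\|a_i-Tx\|=0 .
\]
The point $x$ does not depend on $j$. Taking the infimum over $j\in\N$, we
obtain $\|x-Tx\|=0$.
\end{proof}

\section{Concluding remarks}\label{s4}

\begin{remark}
Here, as in \cite{GWXYC}, the $\sigma$--stability of $G$ is part of the
definition of a $\sigma$--stable mapping. It places no further restriction on a
random sequentially compact $L^0$--convex set $G$. Given $\{x_n\}$ in $G$ and a
random index $\nu$, put $z_1=x_1$ and
$z_{m+1}=\tilde I_{(\nu\le m)}z_m+\tilde I_{(\nu>m)}x_{m+1}\in G$. Lemma
\ref{lower}(1) gives $x\in G$ with $\liminf_m\|z_m-x\|=0$. On $(\nu=n)$ this
lower limit equals $\|x_n-x\|$, so $x_\nu=x\in G$.
\end{remark}

\begin{remark}
The labels and the subdivision in Lemma \ref{finite} need not depend measurably
on $\omega$. They serve only to show that the measurable sets $B_m$ cover almost
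all of $\Omega$. Likewise, $T$ is never represented by a family of continuous
mappings indexed by $\omega$. No separability or completeness is assumed of $E$
or of the probability space.
\end{remark}

\begin{remark}
Working with lower limits avoids taking random subsequences of random
subsequences. That operation calls for care, because a random subsequence need
not inherit convergence in probability. For example, the indicators of the
dyadic subintervals of $[0,1)$, listed in order of nonincreasing length, tend to
$0$ in Lebesgue measure. Yet every point lies in infinitely many of these
intervals, so some random subsequence is identically $1$. Thus
\cite[Lemma 2.5(2)]{GWXYC} should be read with a.s.\ convergence in its
hypothesis. Nothing above depends on that lemma.
\end{remark}

\end{document}
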